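\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\bW}{\mathbf W}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\sD}{\mathsf D}
\newcommand{\sT}{\mathsf T}
\newcommand{\sX}{\mathsf X}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\is}{\mathrm{is}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\tC}{\widetilde C}
\newcommand{\tH}{\widetilde H}
\newcommand{\one}{\mathbf 1}
\newcommand{\lon}{\longrightarrow}

\begin{document}

\title{Rognes connectivity\\ for hermitian forms and symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hermitian counterpart of Rognes' connectivity conjecture is established over fields: the subspaces of an $n$-dimensional symplectic, unitary or (in characteristic $\neq 2$) orthogonal space which admit a common hermitian basis form an $(n-3)$-connected complex. A similar statement holds for every involution of a reductive group in characteristic $\neq 2$. As an application we compute the layers of the stable rank filtration of the hermitian $Q$-construction.
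\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Common basis complexes}
Rognes \cite{Ro} filtered the algebraic $K$-theory spectrum of a ring $R$ by rank, and described the $n$-th layer in terms of a simplicial complex $\CB_n(R)$. Its vertices are the proper non-zero free summands of $R^n$, and its simplices are the collections of summands which are spanned by subsets of a single basis. He conjectured that $\CB_n(R)$ is $(2n-4)$-connected if $R$ is local or Euclidean.

For fields this is a theorem of Miller, Patzt and Wilson \cite{MPW}; a version for homotopy orbits over infinite fields appeared earlier in \cite{GKRW}. The theorem is closely tied to the fact that the Steinberg modules of the general linear groups form a Koszul algebra \cite{MNP,MPW}. Piterman, Shareshian and Welker \cite{PSW} extended it to arbitrary spherical buildings, with apartments in place of bases. For several Euclidean domains the conjecture is now known to be false \cite{CE}.

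\subsection{Hermitian common basis complexes}
An $n$-dimensional space $V$ with a non-degenerate form has two distinguished kinds of subspaces. The totally isotropic ones form a spherical building, which sees only the Witt index of $V$ and can be empty. The non-degenerate ones form a much less tractable complex; over finite fields the sphericity theorem of \cite{DGM} requires the field to be large compared with $n$. Common basis complexes built from one of these two kinds of subspaces were studied in \cite{PSW} and \cite{BPW} respectively. The stable rank filtration of the hermitian $Q$-construction involves both kinds at once.

The problem solved in this paper is whether Rognes' conjecture survives in the hermitian setting. Over fields it does, with no restriction on the Witt index or on the size of the field. We show that the complex $\CB^h(V)$ of subspaces having a common hermitian basis is $(n-3)$-connected. We also show that a smaller complex $\sD(V)$, made of isotropic flags and orthogonal decompositions, is a wedge of $(n-2)$-spheres whose homology is an explicit quotient $\St^h(V)$ of the Steinberg module of $GL(V)$. This leads to the formula
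$$
H_i(F_n\bW/F_{n-1}\bW)\ \cong \bigoplus_{[V],\ \dim V=n} H_{i-n+1}\big(U(V);\St^h(V)\big)
$$
for the rank filtration of the spectrum $\bW$ of the hermitian $Q$-construction. For symplectic spaces over $\F_p$ the module $\St^h(V)$ was introduced by Fullarton and Putman \cite{FP} in their work on moduli of curves with level structure.

The same argument applies to an arbitrary involution $\theta$ of a reductive group. The connectivity theorem of \cite{MPW}, and that of \cite{PSW} for buildings of reductive groups, correspond to the involution of $G\times G$ which exchanges the factors (see \S\ref{compat}). The results are stated in \S 2 and proven in \S 3. Our proof uses Levi spheres and convexity in buildings, which go back to Serre \cite{Se} and were applied to common basis complexes in \cite{PSW}; the filtration we use is of the same kind as Rognes' filtration by posets \cite{Ro}. We treat only fields, and claim nothing about the original conjecture for other rings. We are not aware of a printed formulation of the hermitian statement as a conjecture.

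\subsection{Some notation}
Throughout, $F$ is a field, $[n]=\{1,\dots,n\}$, and homology has integer coefficients unless others are shown. The augmented cellular chain complex of a space $Z$ is denoted by $\tC(Z)$. The empty set is the sphere of dimension $-1$, so that $\tC(\emptyset)$ is $\Z$ in degree $-1$. A chain complex is {\it $d$-connective} if its homology vanishes in degrees $<d$. We write $*$ for the join, $SZ$ for the unreduced suspension, and $\one_E\in\R^n$ for the indicator vector of $E\subseteq[n]$, with $\one:=\one_{[n]}$. The space of rays of a convex polyhedral cone is a sphere if the cone is a linear subspace, and is contractible otherwise.

\section{\bf Reminder on buildings, and their hermitian companions}

\subsection{Spherical buildings and Levi spheres}\label{buildings}
We recall some standard facts \cite{AB,CLT,Se}. Let $G$ be a connected reductive $F$-group of semisimple $F$-rank $r\geq 1$. Its building $\Delta(G)$ has dimension $r-1$ and is $(r-2)$-connected by the Solomon--Tits theorem. The apartments are $(r-1)$-spheres indexed by the maximal $F$-split tori, and their fundamental classes span the Steinberg module $\St(G):=\tH_{r-1}(\Delta(G))$.

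An intersection of apartments is a convex subcomplex of each of them: it is the space of rays of an intersection of closed root half-spaces. Hence it is either contractible or a (possibly empty) great sphere. In the second case it is the {\it Levi sphere} $S_L$ of a unique Levi subgroup $L$, that is, the subcomplex formed by the proper parabolic $F$-subgroups containing $L$. The apartments which contain $S_L$ are those of the maximal $F$-split tori of $L$. Their union is homeomorphic to $S_L*\Delta(L)$, and so is $(r-2)$-connected. Its top homology is a subgroup $\St_L\subseteq\St(G)$, spanned by the classes of these apartments.

For $G=GL(V)$ with $\dim V=n$ we have $r=n-1$. The building is the complex $\sT(V)$ of flags of proper non-zero subspaces, and we write $\St(V)$ for its Steinberg module (equal to $\Z$ if $n=1$). Apartments correspond to {\it frames}, i.e.\ to sets of $n$ lines spanning $V$. Levi spheres correspond to decompositions $V=A_1\oplus\dots\oplus A_t$, the vertices being the proper non-zero partial sums.

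\subsection{Hermitian frames}\label{frames}
Fix an involution $a\mapsto\bar a$ of $F$, possibly trivial, and a sign $\varepsilon=\pm1$. A {\it hermitian space} is a finite-dimensional vector space $V$ with a non-degenerate sesquilinear form $h$, linear in the second variable, such that
$$
h(w,v)=\varepsilon\,\overline{h(v,w)},\qquad h(v,v)\in\{a+\varepsilon\bar a\mid a\in F\}.
$$
The second condition is automatic in characteristic $\neq2$, and it holds for alternating and unitary forms in all characteristics. The isometry group is denoted by $U(V)$. A subspace $I$ is {\it isotropic} if $I\subseteq I^\perp$.

A frame $f=\{\ell_1,\dots,\ell_n\}$ is {\it hermitian} if each $\ell_i$ is non-orthogonal to exactly one line $\ell_{i^*}$ of $f$. Thus $i\mapsto i^*$ is an involution of $[n]$, and $f$ consists of anisotropic lines and hyperbolic pairs. Let $\Lambda_f$ be the set of subspaces $V_E=\bigoplus_{i\in E}\ell_i$, $E\subseteq[n]$. One has
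\begin{equation}\label{perp}
V_E^{\perp}=V_{[n]\setminus E^*}.
\end{equation}
In particular $V_E$ is isotropic if and only if $E\cap E^*=\emptyset$, and is non-degenerate if and only if $E=E^*$.

Call a decomposition $V=\bigoplus_a A_a$ into non-zero summands {\it stable} if the set of its partial sums is closed under $\perp$. As $\perp$ reverses inclusions, the subspace $(\bigoplus_{b\neq a}A_b)^\perp$ is then one of the summands. So a stable decomposition has the form
\begin{equation}\label{stable}
V=N_1\perp\dots\perp N_u\perp(I_1\oplus I_1')\perp\dots\perp(I_p\oplus I_p'),
\end{equation}
where the $N_i$ are non-degenerate, and $I_j,I_j'$ are isotropic subspaces paired perfectly by $h$.

\subsubsection{\bf Lemma}\label{cover}
{\it Choose a flag in each summand of a stable decomposition (the trivial decomposition is allowed). Then there is a hermitian frame $f$ such that $\Lambda_f$ contains all the summands and all members of the chosen flags.}

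\begin{proof}
We may treat the orthogonal summands in (\ref{stable}) one at a time. A flag in $I_j'$ determines by duality a second flag in $I_j$. Two flags in $I_j$ have a common basis, and this basis together with the dual basis of $I_j'$ is as required.

It remains to consider a complete flag $V_1\subset\dots\subset V_m=N$ in a hermitian space $N$, where we use induction on $m$. Let $e$ span $V_1$. If $h(e,e)\neq0$, then $V_i=\langle e\rangle\oplus(V_i\cap e^\perp)$ for all $i$, and we pass to $e^\perp$. Otherwise let $j$ be minimal with $h(e,V_j)\neq0$, and pick $e'\in V_j$ with $h(e,e')=1$. Write $h(e',e')=a+\varepsilon\bar a$. Replacing $e'$ by $e'-\bar a e$ we get $h(e',e')=0$. Put $N'=\langle e,e'\rangle^\perp$. Then $V_i=\langle e\rangle\oplus(V_i\cap N')$ for $i<j$, and $V_i=\langle e,e'\rangle\oplus(V_i\cap N')$ for $i\geq j$, so we can pass to $N'$.
\end{proof}

\subsection{Three complexes attached to a hermitian space}\label{three}
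Say that a subspace is {\it graded} by an orthogonal decomposition of $V$ if it is the sum of its intersections with the summands.
\begin{itemize}
\item The vertices of $\CB^h(V)$ are the proper non-zero subspaces of $V$. A set of vertices is a simplex if it is contained in $\Lambda_f$ for some hermitian frame $f$.
\item The vertices of $\sD(V)$ are the non-zero isotropic subspaces, and the unordered orthogonal decompositions of $V$ into at least two non-zero summands. A simplex consists of a flag of isotropic subspaces and a chain of decompositions (ordered by refinement), such that each of these subspaces is graded by each of these decompositions.
\item The vertices of $\sX(V)$ are the non-zero isotropic subspaces and the proper non-zero non-degenerate subspaces. A simplex consists of a flag $N_1\subset\dots\subset N_{k-1}$ of non-degenerate subspaces and a flag of isotropic subspaces graded by the decomposition $V=\bigoplus_{i=1}^k N_i\cap N_{i-1}^\perp$, where $N_0=0$ and $N_k=V$.
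\end{itemize}
In the last two cases either part of a simplex can be empty.

Let $\sT^{\is}(V)$ be the complex of flags of non-zero isotropic subspaces. The order complex of the non-zero elements of a product of posets with zero is homeomorphic to the join of the corresponding complexes of the factors. So the isotropic flags graded by $V=V_1\perp\dots\perp V_k$ form a complex homeomorphic to
\begin{equation}\label{join}
\sT^{\is}(V_1)*\dots*\sT^{\is}(V_k).
\end{equation}
Thus $\sX(V)$ is a geometric form of the bar construction on the buildings $\sT^{\is}$.

Following \cite{FP}, call an arbitrary frame {\it separated} if it is the union of two non-empty mutually orthogonal subsets, and set
$$
\St^h(V):=\St(V)\big/\big\langle\text{classes of the apartments of separated frames}\big\rangle.
$$

\subsection{Symmetric pairs}\label{pairs}
Assume $\operatorname{char}F\neq2$, and let $\theta$ be an $F$-automorphism of $G$ with $\theta^2=1$. Let $\CB(G,\theta)$ be the simplicial complex whose simplices are the sets of vertices of $\Delta(G)$ lying in the apartment of one $\theta$-stable maximal $F$-split torus. The role of Lemma \ref{cover} is played here by a theorem of Helminck and Wang \cite[Lemma 2.4]{HW}: {\it every minimal parabolic $F$-subgroup of $G$ contains a $\theta$-stable maximal $F$-split torus.}

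\subsection{Main Theorem}\label{main}
{\it Let $V$ be a hermitian space of dimension $n\geq2$, and let $(G,\theta)$ be as in \S\ref{pairs}, of semisimple $F$-rank $r\geq1$.
\begin{itemize}
\item[(i)] The complex $\CB^h(V)$ is $(n-3)$-connected. If $n$ is odd, then $\tH_{n-2}(\CB^h(V))\cong\St^h(V)$.
\item[(ii)] The complex $\sD(V)$ is homotopy equivalent to a wedge of $(n-2)$-spheres, and $\tH_{n-2}(\sD(V))\cong\St^h(V)$ as $U(V)$-modules.
\item[(iii)] There is a $U(V)$-equivariant map $\sX(V)\to\sT(V)$ which is a homotopy equivalence.
\item[(iv)] The complex $\CB(G,\theta)$ is $(r-2)$-connected, and
$$
\tH_{r-1}(\CB(G,\theta))\cong\St(G)\Big/\sum_{L}\St_L,
$$
where $L$ runs over the proper $\theta$-stable Levi subgroups.
\end{itemize}}

The proof occupies \S 3. We first draw some consequences.

\smallskip

The hermitian $Q$-construction, or Giffen's category, $\cW$ has hermitian spaces as objects. A morphism $V'\to V$ is an isotropic subspace $I\subset V$ together with an isometry $I^\perp/I\cong V'$. In characteristic $\neq2$ its set of components is the Witt group, and its loop space is the homotopy fibre of the hyperbolic map from $K$-theory to hermitian $K$-theory \cite{CL,Sc}.

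Orthogonal sum turns $\cW$ into a spectrum by Segal's construction \cite{Seg}. For a finite pointed set $E$, let $\cW(E)$ be the category of hermitian spaces with an orthogonal grading by $E\setminus\{*\}$ (zero summands are allowed), and of graded morphisms. A pointed map acts by summing over the fibres and discarding the summands sent to the base point. Evaluating $B\cW(-)$ on the simplicial spheres gives a spectrum $\bW$. The objects of dimension $\leq n$ give a subspectrum $F_n\bW$.

\subsection{Corollary}\label{rank}
{\it For every $n\geq1$ one has
$$
H_i(F_n\bW/F_{n-1}\bW)\cong\bigoplus_{[V]}H_{i-n+1}\big(U(V);\St^h(V)\big),
$$
the sum running over the isometry classes of $n$-dimensional hermitian spaces. In particular $\pi_iF_n\bW\to\pi_i\bW$ is surjective for $i\leq n-1$ and bijective for $i\leq n-2$.}

\smallskip

This is deduced from part (ii) in \S\ref{proofrank}. For $i=0$ it says that the Witt group has generators in dimension one and relations in dimension two, in agreement with Witt's classical presentation.

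\subsection{Corollary}\label{koszul}
{\it Let $V$ be a symplectic space of dimension $2g$, and write $\St^\omega(V)=\tH_{g-1}(\sT^{\is}(V))$. There is an exact sequence
$$
0\to\St(V)\to\!\!\bigoplus_{V=V_1\perp\dots\perp V_g}\ \bigotimes_{i=1}^g\St^\omega(V_i)\to\dots\to\!\!\bigoplus_{V=V_1\perp V_2}\!\!\St^\omega(V_1)\otimes\St^\omega(V_2)\to\St^\omega(V)\to0,
$$
the sums running over ordered decompositions into non-zero summands. In other words, the symplectic Steinberg modules form a Koszul algebra whose Koszul dual is formed by the Steinberg modules of the groups $GL_{2g}$.}

\begin{proof}
Filter $\tC(\sX(V))$ by the number $k-1$ of non-degenerate vertices in a simplex. By (\ref{join}) and the Solomon--Tits theorem, the $k$-th graded piece has homology $\bigoplus\bigotimes_{i=1}^k\St^\omega(V_i)$, concentrated in degree $g+k-2$. So the first page of the spectral sequence has a single row, which is the bar complex. By part (iii) its homology is $\St(V)$ in degree $2g-2$, that is, at $k=g$.
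\end{proof}

A closely related finite resolution of $\St^\omega(V)$ was obtained by Pal \cite[Proposition 1.7]{Pa} from a genus filtration of the Tits building, and we claim no priority for this corollary.

\subsection{Corollary}\label{finite}
{\it The abelian group $\St^h(V)$ is free. For a symplectic space of dimension $2g$ over $\F_q$, and for a unitary space of dimension $n$ over $\F_{q^2}$, its rank is respectively}
$$
\frac{|Sp_{2g}(q)|}{g\,(q^{2g}-1)}\qquad\text{\it and}\qquad\frac{|U_n(q)|}{n\,(q^n-(-1)^n)}.
$$

\begin{proof}
Freeness follows from part (ii). For a finite complex $Z$ put $e(Z)=1-\chi(Z)$; this number is multiplicative under joins. In both cases a hermitian space $V_n$ is determined by its dimension $n$. Writing $u_n=|U(V_n)|$, there are $u_n/(u_{n_1}\cdots u_{n_k})$ ordered orthogonal decompositions with dimensions $n_1,\dots,n_k$. Put $b(x)=\sum_{n\geq1}e(\sT^{\is}(V_n))x^n/u_n$.

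Group the simplices of $\sX$ by their non-degenerate flag, and those of $\sD$ by their finest decomposition. By (\ref{join}), and since the M\"obius number of the lattice of partitions of $[k]$ is $(-1)^{k-1}(k-1)!$, we get
$$
\sum_{n\geq1}e(\sX(V_n))\frac{x^n}{u_n}=1-\frac1{1+b(x)},\qquad
\sum_{n\geq1}e(\sD(V_n))\frac{x^n}{u_n}=\log(1+b(x)).
$$
By parts (ii) and (iii) (which hold trivially for $n=1$) this gives, after the substitution $x\mapsto-x$,
$$
\sum_{n\geq1}\rk\St^h(V_n)\frac{x^n}{u_n}=\log\Big(1+\sum_{n\geq1}\rk\St(V_n)\frac{x^n}{u_n}\Big).
$$
As $\rk\St(V_n)=|F|^{n(n-1)/2}$, the series under the logarithm is $\sum_{m\geq0}y^m/\prod_{i=1}^m(1-t^i)$. Here $(y,t)=(x^2q^{-2},q^{-2})$ in the symplectic case and $(y,t)=(xq^{-1},-q^{-1})$ in the unitary case. By Euler's identity its logarithm is $\sum_{m\geq1}y^m/(m(1-t^m))$.
\end{proof}

For prime $q$ the symplectic number was found in \cite{FP}, also by means of Euler's identity. The unitary formula shows that the bound in part (i) is sharp for every odd $n\geq3$.

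\subsection{Compatibility with the theorem of Miller, Patzt and Wilson}\label{compat}
Let $\theta$ exchange the factors of $G\times G$, where $G$ has semisimple $F$-rank $r$. The $\theta$-stable maximal split tori are the tori $A\times A$. Hence $\CB(G\times G,\theta)$ is obtained from the common basis complex of $\Delta(G)$ by doubling every vertex, which does not change the homotopy type. Part (iv) says that this complex is $(2r-2)$-connected, as was proven in \cite{PSW}. For $G=GL_n$ one gets the bound $2n-4$ of \cite{MPW}. These results are not used in our proof.

\subsection{Example}
Let $V$ be the symplectic space $\F_2^4$. It has $15$ lines, $15$ Lagrangian planes, $45$ complete isotropic flags and $10$ decompositions into two orthogonal planes. Each decomposition grades $6$ lines, $9$ Lagrangian planes and $18$ complete isotropic flags. So $\sD(V)$ has $40$ vertices, $45+10\cdot15=195$ edges and $180$ triangles. Its reduced Euler characteristic is
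$$
-1+40-195+180=24=\frac{720}{2\cdot15},
$$
as Corollary \ref{finite} predicts. The exact sequence of Corollary \ref{koszul} reads $0\to\Z^{64}\to\Z^{80}\to\Z^{16}\to0$.

\section{\bf A proof of Main Theorem \ref{main}}

\subsection{Plan}
Each complex in the theorem is a union of simple pieces indexed by a family $\cA$ of apartments, namely the hermitian or the $\theta$-stable ones. The building itself is a union of the same kind. All the resulting Mayer--Vietoris complexes are therefore assembled from one collection of auxiliary complexes $N(S)$, where $S$ runs over the intersections of apartments from $\cA$. We bound the connectivity of $N(S)$ for spherical $S$ by comparison with the Solomon--Tits theorem. For the other $S$ no information on $N(S)$ is needed, since it always occurs tensored with an acyclic complex.

\subsection{Ample families of apartments}\label{ample}
Let $\Delta=\Delta(G)$ be a building of dimension $r-1$ as in \S\ref{buildings}, let $\cA$ be a set of apartments, and let $\cS$ be a set of Levi spheres. The letter $J$ always denotes a finite non-empty subset of $\cA$, and $\Sigma_J$ is the intersection of its members. For $S\in\cS$ let $\Delta_S$ be the union of all apartments of $\Delta$ containing $S$. Recall that $\Delta_S$ is $(r-2)$-connected, and put $\St_S=\tH_{r-1}(\Delta_S)\subseteq\St(G)$.

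We call the pair $(\cA,\cS)$ {\it ample} if
\begin{itemize}
\item[(A1)] $\cS$ contains the empty sphere and every $\Sigma_J$ which is a sphere;
\item[(A2)] for every $S\in\cS$, the members of $\cA$ which contain $S$ cover $\Delta_S$.
\end{itemize}

\subsubsection{\bf Lemma}
{\it The following pairs are ample:
\begin{itemize}
\item[(a)] the apartments of the hermitian frames in $\sT(V)$, and the Levi spheres of the stable decompositions;
\item[(b)] the apartments of the $\theta$-stable maximal split tori in $\Delta(G)$, and the spheres $S_L$ with $\theta(L)=L$.
\end{itemize}}

\begin{proof}
(a) By (\ref{perp}) the vertex set of $\Sigma_J$ is closed under $\perp$, which gives (A1). A simplex of $\Delta_S$ is a flag whose members are the sums of their intersections with the summands of the decomposition. So (A2) follows from Lemma \ref{cover}.

(b) The complex $\Sigma_J$ is $\theta$-stable. If it equals $S_L$, then $\theta(L)=L$ by the uniqueness of $L$. The theorem of Helminck and Wang, applied to $(L,\theta|_L)$, shows that the apartments of the $\theta$-stable maximal split tori of $L$ cover $\Delta(L)$. Hence the corresponding apartments of $\Delta$ cover $\Delta_{S_L}=S_L*\Delta(L)$.
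\end{proof}

From now on $(\cA,\cS)$ is ample.

\subsection{An auxiliary complex $N(S)$}\label{aux}
Consider the oriented chain complex of the full simplex with vertex set $\cA$. It has one generator $[J]$, of degree $\#J-1$, for each $J$. Deleting an element of $J$ either preserves $\Sigma_J$ or makes it larger. Thus the generators with $\Sigma_J=S$ span a subquotient complex, which we denote by $N(S)$.

Suppose that a cell complex $Z$ is a union of subcomplexes $Z_\Sigma$, $\Sigma\in\cA$, and that the intersection $Z_J=\bigcap_{\Sigma\in J}Z_\Sigma$ depends only on $S=\Sigma_J$. We then write $Z_S$ for it. Let
$$
M(Z)=\bigoplus_J\ [J]\otimes\tC(Z_J)
$$
be the total Mayer--Vietoris complex of this cover.

\subsubsection{\bf Lemma}\label{MV}
{\it The augmentation $M(Z)\to\tC(Z)$ is a quasi-isomorphism. The number of simplices of $\Sigma_J$ defines a finite filtration of $M(Z)$ with associated graded complex $\bigoplus_S N(S)\otimes\tC(Z_S)$.}

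\begin{proof}
Filter both sides of the augmentation by the dimension of the cells of $Z$. For a fixed cell $c$, the empty one included, the sets $J$ with $c\subset Z_J$ are the faces of a non-empty full simplex, whose homology is $\Z$ in degree $0$. This proves the first claim. The second follows from the definition of $N(S)$; the filtration is finite because an apartment is a finite complex.
\end{proof}

By (A2) for $S=\emptyset$, the lemma applies to the cover of $Z=\Delta$ by the members of $\cA$. We put $M=M(\Delta)$. For $S\in\cS$ let $M_S\subseteq M$ be the subcomplex formed by the terms with $\Sigma_J\supseteq S$. By (A2) and the proof of Lemma \ref{MV}, the augmentation restricts to a quasi-isomorphism $M_S\to\tC(\Delta_S)$. So $M_S$ is $(r-1)$-connective and $H_{r-1}(M_S)=\St_S$.

\subsubsection{\bf Proposition}\label{key}
{\it For every intersection $S=\Sigma_J$ the complex $N(S)\otimes\tC(S)$ is $(r-1)$-connective. If $S$ is not a sphere, this complex is acyclic. If $S$ is a sphere, the projection $M_S\to N(S)\otimes\tC(S)$ is surjective on $H_{r-1}$.}

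\begin{proof}
If $S$ is not a sphere, then it is contractible, and so is the chain complex $\tC(S)$.

For spheres we use descending induction on the number of simplices of $S$. By (A1) we have $S\in\cS$, and there is a short exact sequence
$$
0\lon M_S^+\lon M_S\lon N(S)\otimes\tC(S)\lon0,
$$
where $M_S^+$ is formed by the terms with $\Sigma_J\supsetneq S$. The complex $M_S^+$ has a finite filtration whose graded pieces are sums of complexes $N(S')\otimes\tC(S')$ with $S'\supsetneq S$ (there are none if $S$ is an apartment). These are $(r-1)$-connective by the first paragraph and the induction hypothesis. So both $M_S^+$ and $M_S$ are $(r-1)$-connective. The exact sequence
$$
H_i(M_S)\lon H_i\big(N(S)\otimes\tC(S)\big)\lon H_{i-1}(M_S^+)
$$
now gives the vanishing for $i\leq r-2$ and the surjectivity for $i=r-1$.
\end{proof}

Let $\cU$ be a collection of subcomplexes of $\Delta$ which is closed under passing to larger subcomplexes. The terms of $M$ with $\Sigma_J\in\cU$ form a subcomplex $M^{\cU}$.

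\subsubsection{\bf Proposition}\label{quot}
{\it The complex $M/M^{\cU}$ is $(r-1)$-connective, and}
$$
H_{r-1}(M/M^{\cU})\cong\St(G)\Big/\sum_{S\in\cS\cap\,\cU}\St_S.
$$

\begin{proof}
By Lemma \ref{MV} and Proposition \ref{key}, both $M^{\cU}$ and $M/M^{\cU}$ have finite filtrations with $(r-1)$-connective graded pieces. So both are $(r-1)$-connective, and $H_{r-1}(M/M^{\cU})$ is the cokernel of $H_{r-1}(M^{\cU})\to\St(G)$. As $M_S\subseteq M^{\cU}$ for $S\in\cS\cap\cU$, it remains to show that the images of these groups $H_{r-1}(M_S)$ generate $H_{r-1}(M^{\cU})$.

Take an $(r-1)$-cycle of $M^{\cU}$ supported on the terms for which $\Sigma_J$ has at least $m$ simplices. Its leading part has a class in the sum of the groups $H_{r-1}(N(S)\otimes\tC(S))$, over the intersections $S\in\cU$ with exactly $m$ simplices. By Proposition \ref{key}, we can subtract cycles from finitely many $M_S$, $S\in\cS\cap\cU$, and a boundary, so as to make the leading part zero. This increases $m$. Since $m$ is bounded, the process ends with the zero cycle.
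\end{proof}

\subsection{Reduction of the common basis complexes}\label{redCB}
We prove parts (i) and (iv). Let $Z_\Sigma$ be the full simplex on the vertices of $\Sigma$, and let $Z=\bigcup_{\Sigma\in\cA}Z_\Sigma$. This is $\CB^h(V)$ in case (a), and $\CB(G,\theta)$ in case (b).

The intersection $Z_S$ is the full simplex on the vertices of $S$, so it is contractible unless $S=\emptyset$. Let $\cU$ consist of all non-empty subcomplexes. By Lemma \ref{MV} there are quasi-isomorphisms
$$
\tC(Z)\longleftarrow M(Z)\lon N(\emptyset)\otimes\tC(\emptyset)=M/M^{\cU}.
$$
Proposition \ref{quot} shows that $\tH_i(Z)=0$ for $i\leq r-2$, and that $\tH_{r-1}(Z)$ is the quotient of $\St(G)$ by all $\St_S$ with $\emptyset\neq S\in\cS$. This is the formula in (iv).

In case (a) with $n$ odd, every non-trivial stable decomposition (\ref{stable}) has $u+p\geq2$. Hence a frame refines a non-trivial stable decomposition if and only if it is separated, and the quotient is $\St^h(V)$.

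By the Hurewicz theorem it remains to check that $Z$ is simply connected when $r\geq3$. The building $\Delta$ is a subcomplex of $Z$ with the same vertices. An edge of $Z$ lies in some simplex $Z_\Sigma$, and is homotopic there, relative to its ends, to a path in the connected sphere $\Sigma$. So $\pi_1(\Delta)\to\pi_1(Z)$ is surjective, while $\pi_1(\Delta)$ is trivial. \hfill$\square$

\subsection{On intersections of hermitian apartments}\label{cones}
In the rest of the paper we are in case (a), and we identify hermitian frames with their apartments. Put $\Lambda_J=\bigcap_{f\in J}\Lambda_f$, so that $\Sigma_J$ is the complex of flags of proper non-zero members of $\Lambda_J$. Let $\Sigma_J^{\is}$ and $\Sigma_J^{\nd}$ be the subcomplexes of isotropic flags and of non-degenerate flags.

Fix $f\in J$ and number its lines. The sets $E$ with $V_E\in\Lambda_J$ are closed under unions and intersections, so they are the upper sets of a preorder $\preceq$ on $[n]$. Consider the cone
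$$
C_J=\{x\in\R^n\mid x_i\leq x_j\text{ whenever }i\preceq j\}.
$$
A vector lies in $C_J$ if and only if all its superlevel sets are upper sets. The rule $V_E\mapsto\one_E$, extended linearly over simplices, identifies $\Sigma_J$ with the space of rays of $C_J/\R\one$.

By (\ref{perp}), $i\preceq j$ implies $j^*\preceq i^*$. Hence $C_J$ is preserved by the linear involution $\tau(x)_i=-x_{i^*}$. Put
$$
C_J^{\pm}=\{x\in C_J\mid\tau x=\pm x\}.
$$
The cone $C_J^-$ is a linear subspace, because $-x=\tau x\in C_J$ for $x\in C_J^-$. The superlevel sets of its elements satisfy $E=E^*$, so $\Sigma_J^{\nd}$ is the space of rays of $C_J^-/\R\one$.

Every $x$ with $\tau x=x$ is uniquely a positive combination of vectors $\one_E-\one_{E^*}$, where $E$ runs over a chain of non-empty sets with $E\cap E^*=\emptyset$. These $E$ are the superlevel sets of $x$ at positive levels, and the other proper superlevel sets are the sets $[n]\setminus E^*$. So the rule $V_E\mapsto\one_E-\one_{E^*}$ identifies $\Sigma_J^{\is}$ with the space of rays of $C_J^+$.

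\subsubsection{\bf Lemma}\label{dich}
{\it If $\Sigma_J$ is a sphere, then $C_J=C_J^+\oplus C_J^-$. Otherwise $\Sigma_J^{\is}$ is contractible.}

\begin{proof}
In the first case $C_J$ is a linear subspace, and so is the sum of the eigenspaces of $\tau$. In the second case pick $x\in C_J$ with $-x\notin C_J$, and put $y=x+\tau x\in C_J^+$. If $-y$ were in $C_J$, then so would be $-x=\tau x-y$. Hence $C_J^+$ is not a linear subspace.
\end{proof}

\subsection{Reduction of $\sX(V)$}\label{redX}
We prove part (iii). By Lemma \ref{cover} the complex $\sX(V)$ is the union of the subcomplexes $\sX_f=\Sigma_f^{\is}*\Sigma_f^{\nd}$, whose intersections are $\sX_J=\Sigma_J^{\is}*\Sigma_J^{\nd}$. By \S\ref{cones}, a point of $\sX_f$ gives a pair of vectors $x^\pm\in C_f^\pm$, and $(x^+,x^-)\mapsto x^++x^-$ defines a homeomorphism
$$
\varphi_f:\sX_f\lon\Sigma_f.
$$

These maps agree on overlaps. Indeed, a vector $x\in\R^n$ defines a filtration $V^x_{\geq c}=\bigoplus_{x_i\geq c}\ell_i$, and this filtration determines the point of $\sT(V)$ represented by $x$. The filtrations defined by $x^+$ and $x^-$ depend only on the given point of $\sX(V)$: their members are its vertices and the orthogonal complements of its isotropic vertices, and their jumps are given by its barycentric coordinates. Finally,
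$$
V^{x^++x^-}_{\geq c}=\sum_{a+b\geq c}V^{x^+}_{\geq a}\cap V^{x^-}_{\geq b},
$$
and the right hand side does not involve $f$. So we obtain a continuous $U(V)$-equivariant map $\varphi:\sX(V)\to\sT(V)$.

The restriction $\varphi:\sX_J\to\Sigma_J$ is induced by the inclusion $C_J^+\oplus C_J^-\subseteq C_J$. By Lemma \ref{dich} it is either a homeomorphism or a map between contractible spaces. A cell complex covered by subcomplexes is the homotopy colimit of their finite intersections, and homotopy colimits preserve equivalences (see e.g.\ \cite{WZZ}). Hence $\varphi$ is a homotopy equivalence. \hfill$\square$

\subsection{Reduction of $\sD(V)$}\label{redD}
We prove part (ii). Let $\Pi_J$ be the order complex of the non-trivial orthogonal decompositions of $V$ whose summands lie in $\Lambda_J$. The non-degenerate members of $\Lambda_J$ form a Boolean algebra; let $c_J$ be the number of its atoms. Then $\Pi_J$ is empty if $c_J=1$, and is a cone (with apex the finest decomposition) if $c_J\geq2$. By Lemma \ref{cover} the complex $\sD(V)$ is the union of the subcomplexes $\sD_f=\Sigma_f^{\is}*\Pi_f$, whose intersections are $\sD_J=\Sigma_J^{\is}*\Pi_J$.

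Let $\cU$ consist of the subcomplexes of $\sT(V)$ having a non-degenerate vertex, so that $\Sigma_J\in\cU$ if and only if $c_J\geq2$. For such $J$ the complex $\sD_J$ is contractible. Therefore the projection
\begin{equation}\label{P}
M(\sD(V))\lon P(V):=\bigoplus_{J:\ c_J=1}[J]\otimes\tC(\Sigma_J^{\is})
\end{equation}
is a quasi-isomorphism.

\subsubsection{\bf Proposition}
{\it The inclusions $\Sigma_J^{\is}\subseteq\Sigma_J$ induce a quasi-isomorphism $P(V)\to M/M^{\cU}$.}

\begin{proof}
It suffices to show that $\Sigma_J^{\is}\subseteq\Sigma_J$ is a homotopy equivalence whenever $c_J=1$. If $\Sigma_J$ is not a sphere, both complexes are contractible by Lemma \ref{dich}. If it is a sphere, it comes from a decomposition (\ref{stable}) with $u+p=c_J=1$. Then $\Sigma_J$ is either empty or consists of two isotropic vertices $I_1,I_1'$, and in both cases $\Sigma_J^{\is}=\Sigma_J$.
\end{proof}

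All these maps are $U(V)$-equivariant. By Proposition \ref{quot} with $r=n-1$, the groups $\tH_i(\sD(V))$ vanish for $i<n-2$, and $\tH_{n-2}(\sD(V))$ is the quotient of $\St(V)$ by the subgroups $\St_S$ with $S\in\cS\cap\cU$. These spheres $S$ are the decompositions (\ref{stable}) with $u+p\geq2$. A frame refines one of them if and only if it is separated. So the quotient is $\St^h(V)$.

Next we bound the dimension. Suppose that the finest decomposition in a simplex has $k$ summands, of dimensions $n_i$ (put $k=1$ if there is no decomposition). A graded isotropic subspace has dimension at most $\sum(n_i-1)=n-k$. So the simplex has at most $(k-1)+(n-k)$ vertices, and $\dim\sD(V)\leq n-2$.

To finish the proof it is enough to show that $\sD(V)$ is simply connected for $n\geq4$. Subdivide barycentrically the non-degenerate part of each simplex of $\sX(V)$. Send the barycentre of a non-degenerate flag to the associated unordered decomposition, and send each isotropic vertex to itself. This defines a simplicial map $\psi:\sX(V)\to\sD(V)$ with $\psi(\sX_J)=\sD_J$ for all $J$.

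A loop in $\sD(V)$ is homotopic to a cyclic concatenation of paths $\gamma_i$, where $\gamma_i$ lies in some $\sD_{f_i}$. Lift the end point of $\gamma_i$ to $\sX_{\{f_i,f_{i+1}\}}$, and join consecutive lifts inside the connected spheres $\sX_{f_i}$. Each $\sD_{f_i}$ is a cone, as $c_{\{f_i\}}\geq2$. Hence the image under $\psi$ of the resulting loop is homotopic to the given one. But $\sX(V)\simeq\sT(V)$ is simply connected, so the given loop is null-homotopic. This completes the proof of Main Theorem \ref{main}. \hfill$\square$

\subsection{Proof of Corollary \ref{rank}}\label{proofrank}
Let $\dim V=n$ and let $E$ be a finite pointed set. For an orthogonal grading $\gamma$ of $V$ by $E\setminus\{*\}$, let $Q_\gamma$ be the poset of graded isotropic subspaces, including $0$, ordered by reverse inclusion. Put
$$
Z(V;E)=\bigvee_\gamma\ BQ_\gamma\big/B(Q_\gamma\setminus\{0\}).
$$
This is functorial in $E$: a pointed map sends the $\gamma$-summand to the base point if it discards a non-zero part of $V$, and coarsens the grading otherwise.

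In the category $F_n\cW(E)$ every morphism with $n$-dimensional source is invertible. The category of objects of $F_{n-1}\cW(E)$ over $(V,\gamma)$ is equivalent to $Q_\gamma\setminus\{0\}$. Hence Quillen's argument for the rank filtration \cite{Q} (see \cite{Ka} for its general form) shows that $(\gamma,I)\mapsto I^\perp/I$ induces a homology isomorphism
\begin{equation}\label{layer}
\bigvee_{[V]}Z(V;E)_{hU(V)}\lon BF_n\cW(E)\big/BF_{n-1}\cW(E),
\end{equation}
natural in $E$. Here the homotopy orbits are pointed.

Let $Z^k$ be the realization of $Z(V;-)$ evaluated on the simplicial sphere $S^k$. For $n=1$ this is $S^k$, so assume $n\geq2$. By Lemma \ref{cover}, $Z^k$ is the union of the subspaces $Z^k_f$ in which the summands of the gradings and the isotropic subspaces are taken from $\Lambda_f$. A grading with summands in $\Lambda_J$ is the same as a map from the $c_J$ atoms to $E\setminus\{*\}$. Therefore
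$$
Z^k_J=(S^k)^{\wedge c_J}\wedge S\Sigma_J^{\is}.
$$
The terms of $M(Z^k)$ with $c_J\geq2$ form a $2k$-connective subcomplex. The quotient by it is equivariantly quasi-isomorphic to the complex $P(V)$ of (\ref{P}), shifted up by $k+1$. By part (ii), in degrees $<2k$ the reduced homology of $Z^k$ is $\St^h(V)$, placed in degree $n+k-1$. Thus
$$
\tH_{i+k}\big(Z^k_{hU(V)}\big)\cong H_{i-n+1}\big(U(V);\St^h(V)\big)\qquad\text{for }i<k.
$$
The structure map $S^1\wedge Z^k\to Z^{k+1}$ respects the covers and is a homeomorphism on the intersections with $c_J=1$. So these isomorphisms are compatible as $k$ grows, and (\ref{layer}) gives the required formula.

In particular the connective spectrum $F_n\bW/F_{n-1}\bW$ is $(n-2)$-connected, by the Hurewicz theorem. Hence $\bW/F_n\bW$ is $(n-1)$-connected, which is the last assertion. \hfill$\square$

\end{document}
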